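\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Stable flexibility of affine embeddings]{On the stable flexibility of\\
affine embeddings of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ru}[1]{{#1}_{\mathrm{u}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
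\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Let $X$ be a normal affine embedding of a homogeneous space $G/H$ of a
connected linear algebraic group in characteristic zero. Assume that
$H$ is special in the sense of Serre, for instance trivial, unipotent
or connected solvable. We prove that for large $N$ the automorphism
group of $X\times\A^N$ is transitive on the smooth locus. If all
invertible functions on $X$ are constant, then $X\times\A^N$ is
flexible and the action is infinitely transitive. There is no
restriction on the complexity of $G/H$, on the number of orbits, or on
the singularities of $X$. The theorem covers all normal affine
embeddings of connected groups and of their quotients by unipotent
subgroups, normal affine monoids, and normalized orbit closures of
modules over associative algebras. It also implies that smooth
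projective embeddings of $G/H$ are elliptic in the sense of Gromov.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed and of characteristic
zero, and varieties are irreducible. Let $H$ be a closed subgroup of a
connected linear algebraic group $G$. An \emph{embedding}
$G/H\hookrightarrow X$ is a $G$-variety with an open orbit identified
with $G/H$. Affine embeddings are the same thing as orbit closures in
$G$-modules; see \cite{Ar07} for a survey.

I.~V.~Arzhantsev and D.~A.~Timashev \cite{AT03} studied the equivariant
automorphisms of affine embeddings and their effect on the orbit
structure. They showed, in particular, that the canonical embedding
$\CE(G/\Ru{P})=\Spec\kk[G/\Ru{P}]$, where $\Ru{P}$ is the unipotent
radical of a parabolic subgroup of a simple group $G$, has infinitely
many orbits unless $P$ is a Borel subgroup or $P=G$. An equivariant
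automorphism preserves the open orbit, but an arbitrary automorphism
need not. One would therefore like to know whether the variety $X$
itself distinguishes the smooth points of the boundary from the points
of $G/H$.

Let $\SAut(X)$ be the subgroup of $\Aut(X)$ generated by all actions of
the additive group $\Ga$. The variety $X$ is \emph{flexible} if the
velocity vectors of these actions span the tangent space at every point
of the smooth locus $X_{\reg}$. For affine $X$ of dimension at least
two, this is equivalent to the transitivity of $\SAut(X)$ on $X_{\reg}$,
and also to its $m$-transitivity for all $m$
\cite[Thm.\,0.1]{AFKKZ13}.

An affine embedding without nonconstant invertible functions is known
to be flexible if it is a normal toric variety \cite{AKZ12}, a smooth
embedding for a semisimple group, or a normal embedding of $\SL(2)$
\cite[\S5]{AFKKZ13}. The same holds for normal horospherical varieties
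\cite{GS19} and, by a recent theorem of A.~Shafarevich \cite{Sh25}, for
spherical varieties. The smooth case rests on Luna's slice theorem. All
the other cases have complexity at most one, where the embeddings admit
a combinatorial description. It is not enough to know that $\SAut(X)$
has an open orbit, since this orbit can be smaller than $X_{\reg}$
\cite{Ko15}, \cite{Ga25}.

In this paper we treat embeddings of arbitrary complexity, at the price
of multiplying them by an affine space. Suppose that $H$ is special in
the sense of Serre and that $X$ is a normal affine embedding of $G/H$.
We prove that for large $N$ the orbits of $\SAut(X\times\A^N)$ on the
smooth locus are exactly the common level sets of the invertible
functions, and that each of them meets $G/H\times\A^N$
(Theorem~\ref{main} and Corollary~\ref{affine}). So no smooth point of
$X$ can be stably distinguished from a point of the open orbit. The
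group $G$ need not be reductive.

The result applies to every normal affine embedding of $G$ or of
$G/\Ru{P}$, to normal affine monoids, and to normalized orbit closures
in varieties of modules; see~\ref{appl}. It has a consequence in which
no affine factor occurs: a smooth quasiprojective embedding of $G/H$
without nonconstant invertible functions is elliptic in the sense of
Gromov (Corollary~\ref{elliptic}). For smooth complete spherical
varieties, ellipticity was proved in \cite{AKZ24}.

The theorem has two limitations. It says nothing about $N=0$, and we do
not know whether it remains true for non-special $H$.

The proof goes as follows. After multiplying $X$ by a module and $G$ by
a torus, we find a $G$-stable open subset $U\cong G\times\A^k$
(Section~\ref{special}). Near a given smooth point, a general projection
identifies $X\setminus U$ with a hypersurface $B$ in a cylinder
$Q\times\A^1$, and the poles of the map $U\to G$ can be transferred to
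$B$. With these data we construct an open subset of a vector bundle over
$X_{\reg}\times\A^d$ which is fibered into affine spaces over a cylinder
(Section~\ref{free}). The lines of this cylinder lead out of the
boundary, and after adding variables they become orbits of a
$\Ga$-action (Section~\ref{stable}).

Several ingredients are borrowed. The projection is a form of the
presentation lemma of Lindel, Ojanguren and Gabber, see \cite{CHK97}.
Its combination with the patching of torsors comes from the work of
J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren on the Grothendieck--Serre
conjecture \cite{CO92}. Our vector bundle is an affine modification in
the sense of \cite{KZ99}. The use of two fibrations into affine spaces
on one variety goes back to W.~Danielewski, and A.~Dubouloz \cite{Du09}
used that idea to produce new $\Ga$-actions on a cylinder. The relation
between cylinders and $\Ga$-actions is as in \cite{KPZ11}. Stably
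flexible varieties were considered in \cite{KKT18}.

\section{Stable automorphisms}\label{stable}

\subsection{The main theorem}

\begin{definition}
A linear algebraic group $H$ is \emph{special} if it is connected and
the commutator subgroup of its Levi subgroup is a direct product,
possibly empty, of groups $\SL(m)$ and $\Sp(2m)$.
\end{definition}

By Grothendieck's classification \cite{Gr58}, these are the groups whose
torsors are all locally trivial in the Zariski topology. We use only the
description given in the definition.

\begin{theorem}\label{main}
Let $G$ be a connected linear algebraic group, $H$ a special closed
subgroup, and $G/H\hookrightarrow X$ a smooth quasiaffine embedding.
Then the following holds for all sufficiently large $N$.
\begin{enumerate}
\item Every orbit of $\SAut(X\times\A^N)$ meets $G/H\times\A^N$.
\item Two points of $X\times\A^N$ lie in the same orbit if and only if
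every invertible regular function takes the same value at them.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{affine}
Let $G$ and $H$ be as in the theorem, let $G/H\hookrightarrow X$ be a
normal affine embedding, and let $N$ be sufficiently large. Then
$\Aut(X\times\A^N)$ is transitive on the smooth locus, and the orbits of
$\SAut(X\times\A^N)$ there are the common level sets of the invertible
functions. If $\kk[X]^{\times}=\kk^{\times}$, then $X\times\A^N$ is
flexible and $\SAut(X\times\A^N)$ is $m$-transitive on its smooth locus
for every $m$.
\end{corollary}

\begin{proof}
Apply the theorem to $X_{\reg}$. By normality, $X_{\reg}\times\A^N$ and
$X\times\A^N$ have the same regular functions, hence the same
$\Ga$-actions. Transitivity follows from (1) and the action of $G$. The
remaining assertions follow from (2) and \cite[Thm.\,0.1]{AFKKZ13}.
\end{proof}

The condition $\kk[X]^{\times}=\kk^{\times}$ is necessary for
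flexibility, since invertible functions are constant on $\Ga$-orbits. It
holds automatically if $G$ has no nontrivial characters, for example if
$G$ is semisimple.

Theorem~\ref{main} is proved in~\ref{orbits}. The following language is
convenient.

\begin{definition}
Two points $y,y'$ of a variety $Y$ are \emph{stably equivalent}, written
$y\sim y'$, if $(y,0)$ and $(y',0)$ lie in one orbit of
$\SAut(Y\times\A^N)$ for some $N$.
\end{definition}

This is an equivalence relation, and $\Aut(Y)$ preserves it. The
translations of $\A^N$ belong to $\SAut(Y\times\A^N)$. Hence two points
of $Y\times\A^d$ are stably equivalent if and only if their images in
$Y$ are.

\subsection{Cylinders}

\begin{lemma}\label{cyl}
Let $Y$ be a quasiaffine variety and $C\cong Q\times\A^1$ an affine open
subset of $Y$. Then all points of a line $\{q\}\times\A^1$ are stably
equivalent in $Y$.
\end{lemma}

\begin{proof}
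Choose $s_1,\dots,s_N\in\kk[Y]$ with common zero set $Y\setminus C$. On
the affine variety $C$ they define a split surjection
$\Oo_C^N\to\Oo_C$. After appending one zero function to the list, its
kernel is free. Put $Y'=Y\times\A^N$ and $h=\sum s_iu_i$, where the
$u_i$ are the coordinates on $\A^N$. Then
\[
C'=\{h\ne0\}\cong Q\times\A^1\times\Gm\times\A^{N-1}
\]
over $C$, and $h$ is the coordinate on $\Gm$. Let $\partial$ be the
partial derivative along the factor $\A^1$, so that $\partial h=0$.

Take a finitely generated subalgebra $R\subseteq\kk[Y']$ containing $h$
such that $Y'\to\Spec R$ is an open immersion and $R[h^{-1}]=\kk[C']$.
For large $m$ the locally nilpotent derivation $h^m\partial$ maps $R$
into $hR$. The resulting $\Ga$-action on $\Spec R$ fixes the complement
of $C'$ pointwise, so it preserves $Y'$. Its orbits in $C'$ project onto
the lines of $C$.
\end{proof}

\subsection{Fibrations into affine spaces}

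An \emph{$\A^n$-fibration} is a flat morphism of affine varieties whose
fiber over every point of the base scheme is the affine $n$-space over
the residue field. We use two known theorems.

\begin{itemize}
\item[(A)] If $Z\to P$ is an $\A^n$-fibration and $P$ is smooth, then
for some $l$ the variety $Z\times\A^l$ is isomorphic over $P$ to a
vector bundle (T.~Asanuma \cite[\S3]{As87}).
\item[(L)] If $S$ is a smooth affine variety, then every vector bundle
on $S\times\A^1$ is pulled back from $S$ (H.~Lindel \cite{Li81}).
\end{itemize}

\begin{lemma}\label{fibr}
Let $Y$ be a smooth quasiaffine variety, $W\to Y$ a vector bundle, and
$Z\subseteq W$ an affine open subset. Suppose that
$\pi:Z\to S\times\A^1$ is an $\A^n$-fibration with $S$ smooth and
affine. If $\pi(z)=(s,t)$ and $t'\in\kk$, then there is a point
$z'\in\pi^{-1}(s,t')$ such that the images of $z$ and $z'$ in $Y$ are
stably equivalent.
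\end{lemma}

\begin{proof}
Replace $W$ and $Z$ by their products with a suitable $\A^l$. By (A) and
(L), we may then assume that $Z=Q\times\A^1$, where $Q$ is a vector
bundle over $S$ and $\pi$ is the obvious map.

Since $Y$ is quasiaffine, there is a surjection of vector bundles
$Y\times\A^N\to W$. The preimage $C$ of $Z$ is a torsor over $Z$ under a
vector bundle. As $Z$ is affine, this torsor is trivial. By (L) we get
$C=Q'\times\A^1$, where $Q'$ is a vector bundle over $Q$. Each line of
$C$ is mapped onto a line of $S\times\A^1$. Now apply Lemma~\ref{cyl} to
$C\subseteq Y\times\A^N$ and to the line through a preimage of $z$.
\end{proof}

\section{Generically free actions}\label{free}

This section is devoted to the proof of the next statement.

\begin{proposition}\label{key}
Let a connected linear algebraic group $G$ act on a smooth quasiaffine
variety $X$. Suppose that $X$ has a $G$-stable open subset
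$U\cong G\times\A^k$, on which $G$ acts by left translations of the
first factor. Then every point of $X$ is stably equivalent to a point
of~$U$.
\end{proposition}

Put $n=\dim X$ and $d=\dim G$, so that $n=d+k$. Let $\sigma:U\to G$ be
the projection. Since $U$ is affine, $D=X\setminus U$ has pure
codimension one. We regard it as a reduced $G$-stable divisor and fix a
point $x_0\in D$.

\subsection{A polynomial parametrization of the group}

\begin{lemma}\label{param}
It suffices to prove Proposition~\ref{key} for $x_0$ when $n\ge2$ and
the following data exist:
\begin{enumerate}
\item a closed embedding $G\subseteq\GL(V)$ and an equivariant morphism
$j:X\to V$;
\item a polynomial $p$ on $V$ with $p(j(x_0))\ne0$, such that $j$
restricts to a closed immersion of $X^0=\{p\circ j\ne0\}$ into
$\{p\ne0\}$;
\item a polynomial map $e:\A^d\to\End V$ whose restriction to a nonempty
open subset $\A^d_r=\{r\ne0\}$, $r\in\kk[\A^d]$, is an open immersion
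into $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $X$ equivariantly as a locally closed subset of a $G$-module $V_0$
\cite{PV94}. This module is faithful, because $G$ acts freely on $U$. We
may replace $(X,G,U,x_0)$ by
\[
\bigl(X\times\A^1,\ G\times\Gm,\ U\times\Gm,\ (x_0,1)\bigr).
\]
Let $\Gm$ act on $V=V_0\oplus\kk$ by scalars, and put $j(x,s)=(sx,s)$.
This map is an immersion on $\{s\ne0\}$. To obtain (2), choose $p$
divisible by the last coordinate, vanishing on the boundary of
$j(X\times\Gm)$, and nonzero at $j(x_0,1)$.

The original group $G$ is a rational variety. Let $\beta$ be a
birational map to it from an affine space, and let $q$ be a common
denominator of the matrix entries of $\beta$ in $\End V_0$. The map
$e(b,s)=s\,q(b)\,(\beta(b)\oplus1)$ is polynomial and is birational onto
$G\times\Gm$. This gives (3).
\end{proof}

From now on these data are fixed, and we identify $X^0$ with $j(X^0)$.
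We may shrink $X^0$ around $x_0$ by multiplying $p$ by another
polynomial.

\subsection{Projection to a cylinder}

\begin{lemma}\label{proj}
After shrinking $X^0$, there are a linear map
$\varphi:V\to\A^n=\A^{n-1}\times\A^1$, a principal open subset
$Q\subseteq\A^{n-1}$, and a polynomial $f$ on $\A^n$ with the following
properties. Put $A=Q\times\A^1$, $B=\{f=0\}\subset A$ and
$D^0=D\cap X^0$. Then
\begin{enumerate}
\item $\varphi$ restricts to an \'etale morphism $X^0\to A$;
\item $f\circ\varphi$ generates the ideal of $D^0$ in $\kk[X^0]$;
\item $\varphi:D^0\to B$ is an isomorphism, and $B$ is finite over $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $X^0$ so that all components of $D^0$ pass through $x_0$. Let
$\Delta$ be the closure of $D^0$ in $V$. It has dimension $n-1$. Hence a
general linear map $\varphi:V\to\A^n$ is finite on $\Delta$, is
injective on $T_{x_0}X$, and satisfies
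$\Delta\cap\varphi^{-1}(\varphi(x_0))=\{x_0\}$.

Let $f$ be a reduced equation of the hypersurface
$\overline{B}=\varphi(\Delta)$. The fiber of the finite surjection
$\Delta\to\overline{B}$ over $\varphi(x_0)$ is one reduced point. By
Nakayama's lemma, this map is an isomorphism over a neighborhood of
$\varphi(x_0)$. Near $x_0$, the scheme
$X^0\cap\varphi^{-1}(\overline{B})$ is \'etale over $\overline{B}$, and
$\Delta$ is a section of it. So the two coincide near $x_0$. After
shrinking $X^0$, the map $\varphi$ is \'etale on $X^0$, property (2)
holds, and $D^0\to\overline{B}$ is an open immersion with dense image.

The closed set $F=\overline{B}\setminus\varphi(D^0)$ has dimension at
most $n-2$ and does not contain $\varphi(x_0)$. Therefore a general
linear projection $\A^n\to\A^{n-1}$ is finite on $\overline{B}$, and its
fiber through $\varphi(x_0)$ misses $F$. Let $Q$ be a principal open
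neighborhood of the image of $\varphi(x_0)$ that misses the image of
$F$. Finally, replace $X^0$ by $X^0\cap\varphi^{-1}(Q\times\A^1)$.
\end{proof}

Write $\varphi(x_0)=(q_0,t_0)$. The conclusions of the lemma persist if
we shrink $Q$ around $q_0$ and shrink $X^0$ accordingly.

\subsection{Transfer of the poles}

Here we need a third known theorem, due to A.~Asok, M.~Hoyois and
M.~Wendt \cite[\S3.3]{AHW18}. It is proved there for isotropic groups
over an infinite field, and so holds for all connected reductive groups
over~$\kk$.

\begin{itemize}
\item[(T)] Let $L$ be a connected reductive group and $Q$ a smooth
affine variety. An $L$-torsor on $Q\times\A^1$ that is locally trivial
in the Nisnevich topology is pulled back from $Q$.
\end{itemize}

\begin{lemma}\label{factor}
After shrinking $Q$ around $q_0$, there are morphisms $\tau:X^0\to G$
and $\gamma:A\setminus B\to G$ such that
\[
\sigma(y)=\tau(y)\,\gamma(\varphi(y))
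\qquad\text{for all }y\in X^0\setminus D^0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{proj}, the maps $X^0\to A$ and $A\setminus B\to A$ form an
elementary Nisnevich covering with fiber product $X^0\setminus D^0$.
Torsors can be glued along such a covering. Let $E$ be the right
$G$-torsor on $A$ with sections $s_1$ over $X^0$ and $s_2$ over
$A\setminus B$, glued by $s_2=s_1\sigma$.

Choose $t_1$ with $(q_0,t_1)\notin B$, and shrink $Q$ so that
$Q\times\{t_1\}$ misses $B$. Let $\Ru{G}$ be the unipotent radical of
$G$. By (T), the torsor $E/\Ru{G}$ is pulled back from $Q$. It is
trivial over $Q\times\{t_1\}$, so it is trivial. Thus $E$ is induced
from a $\Ru{G}$-torsor, and the latter is trivial because $A$ is affine.
Take a global section $s$ of $E$, and define $\tau$ and $\gamma$ by
$s=s_1\tau$ and $s_2=s\gamma$.
\end{proof}

Choose an integer $c\ge1$ such that the matrices
$\Gamma^{\pm}=f^c\gamma^{\pm1}$ have entries in $\kk[A]$, and put
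$m=2c+1$.

\subsection{The vector bundle}

Let $W$ be the vector bundle over $X\times\A^d$ whose sheaf of sections
is the pull-back of $\Oo_X(-mD)^{\oplus n}$. Denote its projections to
$X$ and to $\A^d$ by $x$ and $b$. The inclusion
$\Oo_X(-mD)\subset\Oo_X$ gives a fiberwise linear morphism
$w:W\to\A^n$. Define
\[
a=\varphi\bigl(e(b)\,j(x)\bigr)+w:\ W\longrightarrow\A^n.
\]
This map is regular on all of $W$, because $e$ is polynomial and
$\varphi$ is defined on the whole of $V$.

Over $U$ the triple $(x,b,a)$ identifies $W$ with
$U\times\A^d\times\A^n$. On the open subset
$W_1=\{x\in U,\ a\in A\setminus B\}$ put
\[
g=\sigma(x)\,\gamma(a)^{-1},\qquad \pi=(a,g).
\]
Since $U\cong G\times\A^k$, we get an isomorphism
\begin{equation}\label{open}
W_1\cong\bigl((A\setminus B)\times G\bigr)\times\A^k\times\A^d,
\end{equation}
in which $\pi$ is the projection to $(A\setminus B)\times G$.

We now extend $\pi$ across a part of the divisor $\{x\in D\}$. Consider
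the regular function
\[
h=r(b)\cdot p\bigl(e(b)\,j(x)\bigr)
\]
on $W$. Where $h\ne0$, we have $e(b)\in G$, and the point $y=e(b)x$ lies
in $X^0$. As $D$ is $G$-stable, $f_0=f(\varphi(y))$ is an equation of
$\{x\in D\}$ there. Hence
\[
\{h\ne0\}\cong X^0\times\A^d_r\times\A^n
\]
with coordinates $(y,b,v)$, in which
\begin{equation}\label{coord}
a=\varphi(y)+f_0^m v.
\end{equation}
By Taylor's formula, $f(a)=\varepsilon f_0$, where $\varepsilon$ is
regular and $\varepsilon\equiv1\pmod{f_0}$. Put
\[
W_2=\{h\ne0,\ \varepsilon\ne0,\ a\in A\}.
\]
This is an affine open subset of $W$. It contains the whole divisor
\[
\Sigma=\{h\ne0,\ f_0=0\}\cong D^0\times\A^d_r\times\A^n,
\]
and $W_2\setminus\Sigma=W_1\cap\{h\ne0\}$. In $W_1\cup W_2$, the
subscheme $\Sigma$ is given by the equation $f(a)=0$.

\begin{lemma}\label{ext}
The map $\pi$ extends to a morphism $W_1\cup W_2\to A\times G$. On
$\Sigma$ it is given by
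\begin{equation}\label{closed}
\pi(y,b,v)=\bigl(\varphi(y),\ e(b)^{-1}\tau(y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the equivariance of $\sigma$ and Lemma~\ref{factor}, on
$W_2\setminus\Sigma$ we have
\[
g=e(b)^{-1}\tau(y)\,\delta,\qquad
\delta=\gamma(\varphi(y))\,\gamma(a)^{-1}.
\]
By \eqref{coord}, $\Gamma^+(\varphi(y))\equiv\Gamma^+(a)$ modulo $f_0^m$
on $W_2$. Therefore
\[
\Gamma^+(\varphi(y))\,\Gamma^-(a)=f(a)^{2c}\cdot1+f_0^{2c+1}\Theta
\]
for a matrix $\Theta$ regular on $W_2$. Dividing by
$f_0^cf(a)^c=\varepsilon^cf_0^{2c}$, we obtain
\[
\delta=\varepsilon^c\cdot1+\varepsilon^{-c}f_0\,\Theta.
\]
Thus $\delta$ is regular on $W_2$ and equals $1$ on $\Sigma$. In
particular, it is a morphism to $G$. Both assertions follow.
\end{proof}

\subsection{The fibration}

By Lemma~\ref{param}(3) and Lemma~\ref{proj}(3), the map
\[
D^0\times\A^d_r\to B\times G,\qquad
(y,b)\mapsto\bigl(\varphi(y),e(b)^{-1}\tau(y)\bigr)
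\]
is an open immersion. Denote its image by $I$. The fiber $B_{q_0}$ of
$B\to Q$ is finite, so we can choose $g_0\in G$ with
$B_{q_0}\times\{g_0\}\subset I$. The map $B\times G\to Q\times G$ is
finite. Hence it sends the complement of $I$ to a closed set, and this
set does not contain $(q_0,g_0)$. Let $S\subseteq Q\times G$ be an
affine open neighborhood of $(q_0,g_0)$ disjoint from that closed set.
Regard $P=S\times\A^1$ as an open subset of $A\times G$, and put
\[
B_S=P\cap(B\times G)\subseteq I,\qquad
Z=\pi^{-1}(P)\subseteq W_1\cup W_2.
\]

\begin{lemma}\label{aff}
The variety $Z$ is affine, and $\pi:Z\to P$ is an $\A^n$-fibration.
\end{lemma}

\begin{proof}
By \eqref{open} and \eqref{closed}, there are isomorphisms of schemes
over $P$
\[
\pi^{-1}(P\setminus B_S)\cong(P\setminus B_S)\times\A^n,\qquad
\pi^{-1}(B_S)\cong B_S\times\A^n.
\]
So every fiber of $\pi$ is an affine $n$-space. The varieties $Z$ and
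$P$ are smooth of dimensions $2n+d$ and $n+d$, whence $\pi$ is flat.

The open subset $Z\cap\{f(a)\ne0\}=\pi^{-1}(P\setminus B_S)$ is affine.
So is $Z\cap\{h\ne0\}=W_2\cap\pi^{-1}(P)$, since $W_2$ and $P$ are
affine. On $\pi^{-1}(B_S)$ the function $h=r(b)p(y)$ is invertible and
does not depend on $v$. It is therefore the pull-back of an invertible
function on $B_S$. Extend the inverse of that function to
$h'\in\kk[P]$. Then $1-h\cdot\pi^*h'$ is divisible by $f(a)$ in
$\kk[Z]$. Thus $h$ and $f(a)$ generate the unit ideal of $\kk[Z]$, and
the two principal open subsets they define are affine. This implies that
$Z$ is affine.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $s_0=(q_0,g_0)\in S$. Since $(\varphi(x_0),g_0)\in I$, there is
$b_0\in\A^d_r$ such that the point $z=(x_0,b_0,0)$ of $\Sigma$ satisfies
$\pi(z)=(s_0,t_0)$. The image of $z$ in $X$ is $e(b_0)^{-1}x_0$.

Take $t_1$ with $(q_0,t_1)\notin B$. The fiber $\pi^{-1}(s_0,t_1)$ lies
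in $W_1$, hence over $U$. By Lemma~\ref{aff} we can apply
Lemma~\ref{fibr} with $Y=X\times\A^d$. It shows that $e(b_0)^{-1}x_0$ is
stably equivalent to some $u\in U$. Then $x_0\sim e(b_0)u$, and
$e(b_0)u\in U$.
\end{proof}

\section{Embeddings with a special stabilizer}\label{special}

\subsection{Linear models}

Let $K$ be a linear algebraic group. We call a $K$-variety
\emph{standard} if it is isomorphic to $K\times\A^k$ for some $k$, with
$K$ acting by left translations of the first factor. Equivalently, it
has an equivariant morphism to $K$ whose fiber is an affine space.

\begin{lemma}\label{model}
For every special group $H$ there are a torus $T$ and an
$(H\times T)$-module $M$ containing a standard $(H\times T)$-stable open
subset.
\end{lemma}

\begin{proof}
Let $L=H/\Ru{H}$, and let $L'=L_1\times\dots\times L_s$ be its
commutator subgroup. Each $L_i$ is the special linear or the symplectic
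group of a space $V_i$ of dimension $m_i$. The highest weight of $V_i$
extends to a maximal torus of $L$, so $V_i$ extends to an $L$-module.

Consider the space $M_i=\Hom(\kk^{m_i},V_i)$ of $m_i$-tuples of vectors.
The group $\GL(m_i)$ acts on it and commutes with $L$. We define a
connected solvable subgroup $R_i\subset\GL(m_i)$ as follows. If
$L_i=\SL(V_i)$, it consists of the matrices
$\operatorname{diag}(t,1,\dots,1)$. If $L_i=\Sp(V_i)$, it consists of
the block upper triangular matrices whose diagonal blocks have size two
and the form $\operatorname{diag}(t_j,1)$. In both cases $L_i\times R_i$
has an open orbit in $M_i$ with trivial stabilizer. In the symplectic
case this is the Gram--Schmidt process: a general tuple is carried to a
symplectic basis by exactly one element of $R_i$.

Let $M_L$ be the sum of the $M_i$ and of the one-dimensional modules
given by a basis of characters of the torus $L/L'$. Put $R=\prod R_i$,
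acting trivially on the one-dimensional summands. Then $L\times R$ has
an open orbit $M_L^0\subseteq M_L$ with trivial stabilizer. If $T_0$ is
a maximal torus of $R$, then $M_L^0$ is a standard
$(L\times T_0)$-variety.

Next we deal with $\Ru{H}$. Take a faithful $H$-module $E$, and let
$P\subseteq\GL(E)$ be the stabilizer of the socle filtration of $E$ as
an $\Ru{H}$-module. Then $P$ is parabolic, $H\subseteq P$ and
$\Ru{H}\subseteq\Ru{P}$. Split the filtration, and let $\xi\in\End E$
act on the summands by distinct nonzero scalars. The conjugation orbit
of $\xi$ under $P$ is $\xi+\operatorname{Lie}\Ru{P}$, and $\Ru{P}$ acts
on it simply transitively. So
$M_{\mathrm u}=\kk\xi\oplus\operatorname{Lie}\Ru{P}$ is an $H$-module,
and the coefficient $\ell$ of $\xi$ is an invariant linear form on it.
As an $\Ru{H}$-variety, $\{\ell=1\}\cong\Ru{P}$. It is standard, because
$\Ru{H}\backslash\Ru{P}$ is an affine space and torsors under unipotent
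groups over affine varieties are trivial.

Put $M=M_L\oplus M_{\mathrm u}$ and $T=T_0\times\Gm$, where $\Gm$ acts
on $M_{\mathrm u}$ by scalars. The open subset
$M^0=M_L^0\times\{\ell\ne0\}$ maps equivariantly onto
$L\times T=(H\times T)/\Ru{H}$. The fiber is the product of $\{\ell=1\}$
with an affine space on which $\Ru{H}$ acts trivially. It is a standard
$\Ru{H}$-variety, so $M^0$ is a standard $(H\times T)$-variety.
\end{proof}

\begin{proposition}\label{reduce}
Suppose that $H$ is special and $G/H$ is quasiaffine. Then there are a
torus $T$ and a $(G\times T)$-module $V$ such that $G/H\times V$
contains a standard $(G\times T)$-stable open subset.
\end{proposition}

\begin{proof}
Take $T$ and $M^0\subseteq M$ from Lemma~\ref{model}, and let
$M=\bigoplus M_{\chi}$ be the weight decomposition with respect to $T$.
Since $G/H$ is quasiaffine, every finite-dimensional $H$-module embeds
in a finite-dimensional $G$-module \cite{BHM63}. Dually, each $M_{\chi}$
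is a quotient, as an $H$-module, of a $G$-module $V_{\chi}$. Let $T$ act
on $V_{\chi}$ by $\chi$, and put $V=\bigoplus V_{\chi}$.

The map $V\to M$ is a linear $(H\times T)$-equivariant surjection. Hence
the preimage $V^0$ of $M^0$ is again a standard $(H\times T)$-variety.
The required open subset is
$G\times^HV^0\subseteq G\times^HV\cong G/H\times V$.
\end{proof}

\subsection{Orbits}\label{orbits}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $O=G/H\subseteq X$. By Proposition~\ref{reduce}, we can apply
Proposition~\ref{key} to the action of $G\times T$ on $X\times V$. It
shows that every point of $X$ is stably equivalent to a point of $O$.

Let $X_N$ be the set of $x\in X$ such that the
$\SAut(X\times\A^N)$-orbit of $(x,0)$ meets $O\times\A^N$. These sets
are open, they increase with $N$, and they cover $X$. Hence $X_N=X$ for
all large $N$. This proves (1).

Fix such an $N$. Each orbit of $\SAut(X\times\A^N)$ is stable under the
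translations of $\A^N$ and is locally closed
\cite[Prop.\,1.3]{AFKKZ13}. The group $G$ permutes the orbits. So they
induce a $G$-invariant equivalence relation on $O$ with locally closed
classes. These classes are the fibers of a map
$\psi:G/H\to G/F$, where $F\supseteq H$ is a closed subgroup. The group
$F$ contains all one-dimensional unipotent subgroups of $G$. These
generate a closed normal subgroup whose quotient is a torus. Therefore
$G/F$ is a torus.

Regard $\psi$ as a rational map on $X\times\A^N$. It is invariant under
$\SAut(X\times\A^N)$ and regular on $O\times\A^N$. By (1) it is regular
everywhere, and its fibers are exactly the orbits. The characters of
$G/F$ thus pull back to invertible functions that separate the orbits.
Conversely, every invertible function is constant on each orbit. This
proves (2).
\end{proof}

\subsection{Applications}\label{appl}

We list some classes of varieties to which Corollary~\ref{affine}
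applies.

\begin{example}
Let $G$ be semisimple and $H$ connected solvable. Then every normal
affine embedding of $G/H$ becomes flexible after multiplication by an
affine space. For $H=\{e\}$ this is a stable version, in arbitrary rank,
of the theorem on $\SL(2)$-embeddings in \cite[\S5]{AFKKZ13}. For
$H=\Ru{P}$ it covers all normal affine embeddings, including those to
which the right action of the Levi subgroup, used throughout
\cite[\S3]{AT03}, does not extend. It also covers $\CE(G/H)$ for every
unipotent $H$ such that $\kk[G/H]$ is finitely generated.
\end{example}

\begin{example}
A normal affine algebraic monoid $M$, reductive or not, is an embedding
of its group of units acting by left multiplication. Hence the smooth
locus of $M\times\A^N$ is a single orbit of the automorphism group for
large $N$.
\end{example}

\begin{example}
Let $E$ be a finite-dimensional module over a finitely generated
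associative algebra. Let $X$ be the normalization of its
$\GL(E)$-orbit closure in the variety of modules. The stabilizer is the
group of units of the endomorphism algebra of the module. It is
connected and its Levi subgroup is a product of general linear groups,
so it is special. Thus Corollary~\ref{affine} applies to $X$, whatever
the representation type of the algebra.
\end{example}

A smooth variety $X$ is \emph{elliptic} \cite{Gro89} if there are a
vector bundle $E\to X$ and a morphism $s:E\to X$ with the following
property: for each $x\in X$ one has $s(0_x)=x$, and $s|_{E_x}$ is
submersive at $0_x$. It is enough to find such a bundle and a morphism
to $X$ over a Zariski neighborhood of each point \cite{KZ24}.

\begin{corollary}\label{elliptic}
Let $H$ be a special closed subgroup of a connected linear algebraic
group $G$. Then every smooth quasiprojective embedding
$G/H\hookrightarrow X$ with $\kk[X]^{\times}=\kk^{\times}$ is elliptic.
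For $\kk=\mathbb{C}$ it is an Oka manifold.
\end{corollary}

\begin{proof}
If $X$ is quasiaffine, put $Y=X$. Otherwise choose an ample
$G$-linearized line bundle $\mathcal{L}$ on $X$, and let $Y\to X$ be the
associated $\Gm$-torsor. Then $Y$ is smooth and quasiaffine, and
$G\times\Gm$ has an open orbit in it with stabilizer isomorphic to $H$.
An invertible function on $Y$ is homogeneous with respect to $\Gm$. If
its degree were nonzero, it would trivialize a nonzero power of
$\mathcal{L}$, and $X$ would be quasiaffine. So
$\kk[Y]^{\times}=\kk^{\times}$ in both cases.

By Theorem~\ref{main}, $\SAut(Y')$ is transitive on $Y'=Y\times\A^N$ for
some $N\ge2$. Hence $Y'$ is flexible; see \cite{FKZ16} for the
quasiaffine case. The projection $\rho:Y'\to X$ has a section $\eta$
over a neighborhood $X_1$ of any given point $x\in X$. Choose
$\Ga$-actions $\alpha_1,\dots,\alpha_l$ on $Y'$ whose velocity vectors
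span the tangent space at $\eta(x)$. After shrinking $X_1$, the map
\[
X_1\times\A^l\to X,\qquad
(x',t_1,\dots,t_l)\mapsto
\rho\bigl(\alpha_1(t_1)\cdots\alpha_l(t_l)\,\eta(x')\bigr)
\]
has the required property. The last assertion is Gromov's Oka principle
\cite{Gro89}.
\end{proof}

\begin{remark}
The hypothesis on $H$ enters only through Proposition~\ref{reduce}. For
$G=\SL(n)$, the conclusion of that proposition forces $G/H$ to be stably
rational. A proof for arbitrary $H$ would therefore need a different
method.
\end{remark}

\end{document}
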